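\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\<{\langle}\def\>{\rangle}
\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}\def\vr{\varrho}
\def\F{\mathcal{F}}\def\dist{\mathrm{dist}}
\def\proof{\noindent{\bf Proof.~}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Singularity of the collision local time of}

\medskip

\noindent{\LARGE\bf catalytic super-Brownian motion in $\R^3$}

\bigskip\bigskip

{\narrower\small

\noindent{\bf Abstract.} We study the collision local time of a
super-Brownian catalyst and its reactant in dimension three. In contrast
with the planar case, its time marginal is singular, so that collision
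measures do not exist. Its spatial marginal is also singular, and has
dimension exactly two. At a fixed time, the approximate collision mass
obeys a quenched Kolmogorov--Yaglom law with logarithmic norming and an
explicit constant.

\medskip

\noindent{\bf Key words:} Catalytic super-Brownian motion, collision
local time, hot spots, quenched limit theorem.

\medskip

\noindent{\bf Mathematics Subject Classification (2020):} Primary 60J68;
Secondary 60K37, 60G57.

\par}

\section{Introduction and statement of results}

Catalytic super-Brownian motion in a super-Brownian medium is a
superprocess $X$, the {\it reactant}, whose branching rate is given by an
autonomous super-Brownian motion $\vr$, the {\it catalyst}. It was
constructed in dimensions $d\le3$ by Dawson and Fleischmann \cite{DF97}.
For $d=2,3$ the reactant has a density, which is smooth away from the
catalyst \cite{FK99}; see \cite{FK00} for further properties. All the
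randomness of the reactant is produced where the two populations meet.
In this paper we describe the measure of these meetings when $d=3$.

We first recall the model. Let $\lambda$ be Lebesgue measure on $\R^3$,
let $p_t$ and $S_t$ be the kernel and the semigroup of standard Brownian
motion, and write $\<\mu,f\>=\int f\,d\mu$. The catalyst $(\vr,P)$ is the
continuous measure-valued Markov process with $\vr_0=\lambda$ and
log-Laplace equation $\dot w=\frac12\Delta w-w^2$. Put
$\bar\vr(ds,dy)=ds\,\vr_s(dy)$ and
$$
Gf(r,x)=\int_r^\infty ds\int\vr_s(dy)\,p_{s-r}(x-y)f(s,y).
$$
Let $(W,\Pi_{r,x})$ be Brownian motion started from $x$ at time $r$, and
let $\Pi_\lambda=\int dx\,\Pi_{0,x}$. By \cite{EP94,DF97}, for $P$-a.e.\
$\vr$ there is a continuous additive functional $A$ of $W$ such that
\begin{equation}\label{A}
A[r,t]=\lim_{\eps\to0}\int_r^tS_\eps\vr_s(W_s)\,ds,\qquad
\Pi_{r,x}\int_r^\infty f(s,W_s)A(ds)=Gf(r,x)\quad(f\ge0).
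\end{equation}
The limit is in $\Pi_{r,x}$-probability, locally uniformly in $t$.

Given $\vr$, the reactant is a Markov process with filtration $(\F_t)$
and {\it quenched} law $P^\vr$. We take $X_0=\lambda$. For Borel
$\varphi$ with $0\le\varphi(x)\le C(1+|x|^2)^{-2}$,
\begin{equation}\label{lap}
E^\vr\big[e^{-\<X_t,\varphi\>}\,\big|\,\F_r\big]=e^{-\<X_r,v(r,\cdot)\>},
\qquad r\le t,
\end{equation}
where $v$ is the nonnegative solution of
\begin{equation}\label{v}
v(r,x)=\Pi_{r,x}\Big[\varphi(W_t)-\int_r^tv(s,W_s)^2A(ds)\Big].
\end{equation}
In particular $E^\vr[\<X_t,\varphi\>|\F_r]=\<X_r,S_{t-r}\varphi\>$. The
{\it annealed} law of $(\vr,X)$ is denoted by $\mathbb P$, with
expectation $\mathbb E$.

The {\it collision local time} $L$ of $\vr$ and $X$ was introduced by
Delmas and Fleischmann \cite{DeF01}. It is the random Radon measure on
$(0,\infty)\times\R^3$ such that, for continuous compactly supported $f$,
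$$
\<L,f\>=\lim_{\eps\to0}\int f(s,y)\,S_\eps X_s(y)\,\bar\vr(ds,dy)
\quad\mbox{in }L^2(P^\vr).
$$
It determines the covariance measure in the martingale problem for $X$.
The first two moments of $X$ give, for Borel $f,g\ge0$,
\begin{align}
E^\vr[\<L,f\>\,|\,\F_r]&=\<X_r,Gf(r,\cdot)\>
\quad\mbox{if $f$ vanishes before time $r$},\label{L1}\\
E^\vr[\<L,f\>\<L,g\>]&=\<\bar\vr,f\>\<\bar\vr,g\>
+2\<\bar\vr,Gf\cdot Gg\>.\label{L2}
\end{align}
For the corresponding model in the plane, the following is known
\cite{DeF01}.

\begin{theorem}[Delmas--Fleischmann]\label{known}
If $d=2$, then $L(ds,dy)=ds\,K_s(dy)$. At a fixed time $s$, the
{\rm collision measure} $K_s$ has carrying Hausdorff dimension $2$. The
spatial marginals of $L$ have densities.
\end{theorem}

The only other dimension in which the model exists and the catalyst is a
singular measure is $d=3$. There the second moment of the approximate
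collision measures diverges, and to our knowledge it has remained open
whether collision measures or spatial densities exist. Our main result is
that neither does. Below, parabolic dimension means Hausdorff dimension
for the metric $|s-s'|^{1/2}+|y-y'|$.

\begin{theorem}[Singularity]\label{main}
Let $d=3$. The following hold $\mathbb P$-a.s., for all balls $B$ and all
$T>0$.
\begin{enumerate}
\item[(i)] The time marginal $L(\,\cdot\times B)$ is singular with
respect to Lebesgue measure. It gives no mass to sets of Hausdorff
dimension less than $1$.
\item[(ii)] $L$ is carried by a set of parabolic dimension at most $2$.
The spatial marginal $L((0,T]\times\cdot\,)$ is carried by a set of
Hausdorff dimension at most $2$, and gives no mass to sets of dimension
less than $2$.
\item[(iii)] For $L$-a.e.\ $(s,y)$ and every $\alpha>1$,
$$
\limsup_{r\to0}\;r^{-\alpha}\sup_{s-r^2\le s'\le s}X_{s'}(B(y,r))=\infty .
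$$
\end{enumerate}
\end{theorem}

The singularity in (i) is a borderline effect, which we can quantify. Fix
$t>0$ and a ball $B$, and set
$$
M_\eps=\int_B\vr_t(dy)\,S_\eps X_{t-\eps}(y),\qquad 0<\eps<t.
$$
As $\eps$ decreases, $M_\eps$ is a $P^\vr$-martingale with mean
$\vr_t(B)$. It is the collision mass in $B$ at time $t$, as predicted
from the reactant at time $t-\eps$.

\begin{theorem}[Quenched Kolmogorov--Yaglom law]\label{yaglom}
Let $d=3$ and
$$
\kappa=\frac{\pi+3\sqrt3-3}{12\pi^3}.
$$
For $P$-a.e.\ $\vr$, we have $M_\eps\to0$ $P^\vr$-a.s., and
$$
\lim_{\eps\to0}\ \log(1/\eps)\,P^\vr\big(M_\eps>x\log(1/\eps)\big)
=\frac{\vr_t(B)}{\kappa}\,e^{-x/\kappa}\qquad\mbox{for all }x>0.
$$
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The quenched mean of $L$ is $\bar\vr$, which is absolutely
continuous in time and has parabolic dimension $4$. The collisions thus
use only a very small part of the catalyst.
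\item The study of $L$ in \cite{DeF01} was motivated by the ``hot spots''
of reactant seen in simulations. Part (iii) shows that in $\R^3$, near
$L$-almost every point, the mean density of the reactant at scale $r$
reaches $r^{-2+o(1)}$ along a sequence of scales.
\item The constant $\kappa$ is deterministic, although the catalyst is
frozen and fluctuates at every scale. Logarithmic limit laws of this kind
are familiar for critical branching in the plane at constant rate; see
\cite{BCL26} and the references there.
\item We use the Palm representation of super-Brownian motion
\cite{DP91,D93}, and size-biasing along a line of descent as in
\cite{LPP95}. The reduction of a quenched limit law to a strong law for
the log-Laplace exponent, viewed as a functional of a super-Brownian
environment, appears in \cite{HZ07} for random immigration. There the
exponent is linear in the environment. Here it is not, and the strong law
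comes from an ergodic theorem over scales.
\end{enumerate}

\section{Proof of Theorem \ref{yaglom}}

Write $\Lambda=\log(1/\eps)$ and
$$
h(r,x)=S_{t-r}(1_B\vr_t)(x),\qquad 0\le r<t,
$$
so that $M_\eps=\<X_{t-\eps},h(t-\eps,\cdot)\>$. Let $\Pi^{t,y}$ be the
law of the path $W_{t-u}=y+\beta_u$, $0\le u\le t$, where $\beta$ is a
Brownian motion from $0$. Put $\Pi^h=\int_B\vr_t(dy)\,\Pi^{t,y}$, a
measure of total mass $\vr_t(B)$. For $r<t$,
\begin{equation}\label{ac}
\Pi^{t,y}=p_{t-r}(W_r-y)\,\Pi_\lambda,\qquad
\Pi^h=h(r,W_r)\,\Pi_\lambda\qquad\mbox{on }\sigma(W_s:s\le r).
\end{equation}
Hence $A$ is defined on $[0,t)$ under these measures. Set
$$
\Gamma(r)=\int_0^rh(s,W_s)A(ds),\qquad
R(r)=\Gamma(r)-\kappa\log\frac t{t-r},\qquad
R^*_\eps=\sup_{r\le t-\eps}|R(r)|.
$$
The theorem rests on two propositions. The first is deterministic once
$\vr$ is given, and the second contains the averaging over the catalyst.

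\begin{proposition}\label{compare}
For $P$-a.e.\ $\vr$, all $\theta>0$ and all $\eps<t\wedge1$,
$$
\Big|-\log E^\vr e^{-\theta M_\eps/\Lambda}
-\frac{\vr_t(B)}{\Lambda/\theta+\kappa\log(t/\eps)}\Big|
\le\frac{3\theta^2}{\Lambda^2}\,\Pi^h(R^*_\eps).
$$
\end{proposition}

\begin{proposition}\label{lln}
For $P$-a.e.\ $\vr$, as $\eps\to0$,
$$
\Gamma(t-\eps)/\Lambda\to\kappa\quad\Pi^h\mbox{-a.e.},
\qquad\mbox{and}\qquad \Pi^h(R^*_\eps)=o(\Lambda).
$$
\end{proposition}

\noindent{\bf Proof of Theorem \ref{yaglom}.}
By the two propositions, for a.e.\ $\vr$ and all $\theta>0$,
\begin{equation}\label{LT}
\int_0^\infty e^{-\theta x}\Lambda P^\vr(M_\eps>x\Lambda)\,dx
=\frac\Lambda\theta\,E^\vr\big[1-e^{-\theta M_\eps/\Lambda}\big]
\longrightarrow\frac{\vr_t(B)}{1+\kappa\theta}.
\end{equation}
The limit is the Laplace transform of
$\kappa^{-1}\vr_t(B)e^{-x/\kappa}$. The continuity theorem and
monotonicity in $x$ give the tail asymptotics.

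By concavity, $1-e^{-M}\le(\Lambda/\theta)(1-e^{-\theta M/\Lambda})$ when
$\theta\le\Lambda$. Letting $\eps\to0$ and then $\theta\to\infty$ in
(\ref{LT}), we get $M_\eps\to0$ in probability. A nonnegative martingale
converges almost surely, so the proof is complete. \qed

\noindent{\bf Proof of Proposition \ref{compare}.}
We begin with a remark about any solution of (\ref{v}), with terminal
time $T$. By the Markov property,
\begin{equation}\label{mart}
v(s,W_s)-\int_0^sv(r,W_r)^2A(dr),\qquad 0\le s\le T,
\end{equation}
is a $\Pi_{0,x}$-martingale. It is right-continuous on $[0,T)$, since $v$
is a continuous function minus a bounded excessive function of space-time
Brownian motion. As the filtration is Brownian, it is continuous on
$[0,T]$.

We may assume that $\vr_t(B)>0$, so that $h>0$, and that
$\Pi^h(R^*_\eps)<\infty$. Take $T=t-\eps$ and
$\varphi=\theta h(T,\cdot)/\Lambda$, and put $z_s=(v/h)(s,W_s)$. Then
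$0\le z_s\le\theta/\Lambda=z_T$, and
$$
-\log E^\vr e^{-\theta M_\eps/\Lambda}=\<\lambda,v(0,\cdot)\>=\Pi^h(z_0).
$$
Since $h(s,W_s)$ is a $\Pi_{0,x}$-martingale, dividing (\ref{v}) by $h$
shows that $N_s=z_s-\int_0^sz_r^2\,d\Gamma(r)$ is a continuous
$\Pi^h$-martingale. We compare $z$ with
$$
\bar z_s=\Big(\frac\Lambda\theta+\kappa\log\frac{t-s}\eps\Big)^{-1},
$$
which satisfies $\bar z_T=z_T$ and $d\bar z=\bar z^2(d\Gamma-dR)$. With
$e_s=\exp\{-\int_0^s(z+\bar z)\,d\Gamma\}$,
$$
d\big(e\,(z-\bar z)\big)=e\,dN+e\,\bar z^2\,dR .
$$
The function $e\bar z^2$ is bounded by $\theta^2/\Lambda^2$. It is a
product of two monotone functions, and its total variation is at most
$2\theta^2/\Lambda^2$. Integration by parts gives
$|\int_0^se\bar z^2dR|\le3\theta^2\Lambda^{-2}R^*_\eps$ for $s\le T$.
In particular the local martingale $\int e\,dN$ is dominated by an
integrable variable, so it has mean zero. Hence
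$$
|\Pi^h(z_0)-\vr_t(B)\bar z_0|
=\Big|\Pi^h\int_0^Te\bar z^2dR\Big|
\le3\theta^2\Lambda^{-2}\Pi^h(R_\eps^*),
$$
as claimed. \qed

\noindent{\bf Proof of Proposition \ref{lln}.}
Constants $C$ may depend on $t$ and $B$, and may vary between
occurrences. Let $\mathbb N_x$ be the canonical measure of a catalyst
cluster $\omega$ rooted at $x$. For $f\ge0$ put
$$
J(f)=\int_0^\infty\|S_uf\|_\infty\,du,\qquad |f|_*=\<\lambda,f\>+J(f).
$$
Thus $J(p_u)=Cu^{-1/2}$, and $|p_u|_*\le Cu^{-1/2}$ for bounded $u$. We
have $\mathbb N_x\<\omega_a,f\>=S_af(x)$ and
\begin{equation}\label{N2}
\mathbb N_x\big[\<\omega_a,f\>\<\omega_b,g\>\big]
=2\int_0^{a\wedge b}S_r(S_{a-r}f\cdot S_{b-r}g)(x)\,dr\le2J(f)\,S_bg(x).
\end{equation}

We recall the Palm representation \cite{DP91,D93}. For $s>0$ and
measurable $F\ge0$,
\begin{equation}\label{palm}
E\int\vr_s(dy)F(y,\vr)=\int dy\,E_{s,y}F(y,\vr).
\end{equation}
Under $P_{s,y}$ one first samples a Brownian motion $\beta'$ from $0$.
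Given $\beta'$, the process $\vr$ is the sum of a Poisson family of
clusters of two kinds. {\it Initial} clusters start at time $0$, with
intensity $\int dx\,\mathbb N_x$. {\it Immigrant} clusters start at time
$s-\sigma$, with intensity $2\,d\sigma\,\mathbb N_{y+\beta'_\sigma}$ for
$0<\sigma<s$. Put
$$
\Q_{s,y}=P_{s,y}\otimes\Pi^{s,y},\qquad \Q=\int_Bdy\,\Q_{t,y}.
$$
By (\ref{palm}), $\Q(F)=E\,\Pi^h(F)$ for functionals $F$ of $(\vr,W)$.

We shall often use the inequality
\begin{equation}\label{gauss}
p_a(z)\le(1+b/a)^{3/2}\,e^{|z-z'|^2/2b}\,p_{a+b}(z'),\qquad a,b>0,
\end{equation}
which follows from $|z'|^2/(a+b)\le|z|^2/a+|z-z'|^2/b$.

\begin{lemma}\label{mom}
For each $n\ge1$ there is a constant $C_n$ such that, for all $s,s',y$
and $g\ge0$,
$$
\|\<\vr_{s'},g\>\|_{L^n(P_{s,y})}\le C_n|g|_* .
$$
\end{lemma}

\proof By homogeneity assume $|g|_*=1/4$. The function
$w(u,x)=\mathbb N_x[e^{\<\omega_u,g\>}-1]$ is the minimal nonnegative
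solution of $w(u)=S_ug+\int_0^uS_{u-r}(w(r)^2)\,dr$. Since $4J(g)\le1$,
the function $2S_ug$ is a supersolution, and so $w(u)\le2S_ug$. The
exponential formula for Poisson sums gives
$$
E_{s,y}\,e^{\<\vr_{s'},g\>}\le\exp\{2\<\lambda,g\>+4J(g)\}\le e,
$$
and the lemma follows. \qed

Fix $k_0$ with $e^{-k_0}\le(t/2)\wedge1$. For $k\ge k_0$ let
$$
I_k=[e^{-k-1},e^{-k}],\qquad
\xi_k=\Gamma(t-e^{-k-1})-\Gamma(t-e^{-k}).
$$

\begin{lemma}\label{second}
We have $\Q(\Gamma(r))<\infty$ for $r<t$, and
$\sup_{k\ge k_0}\Q(\xi_k^2)<\infty$.
\end{lemma}

\proof Since $p_u(z)=2^{3/2}e^{-|z|^2/4u}p_{2u}(z)$, Lemma \ref{mom}
gives, for bounded $u$,
\begin{equation}\label{hn}
\|S_u(1_B\vr_t)(x)\|_{L^n(P_{s,x})}\le Cu^{-1/2}e^{-\dist(x,B)^2/4u}.
\end{equation}
By (\ref{A}), (\ref{ac}) and (\ref{palm}),
$\Q(\Gamma(r))=\int_0^rds\int dx\,E_{s,x}[h(s,x)^2]$, which is therefore
finite.

Let $\delta=e^{-k}$ and $I=t-I_k$. The Markov property gives in the same
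way
$$
\Q(\xi_k^2)=2E\int_Idr\int\vr_r(dx)\,h(r,x)\int_r^{t-\delta/e}dr'
\int\vr_{r'}(dx')\,p_{r'-r}(x-x')\,h(r',x')^2.
$$
Put $H=S_{5\delta}(1_B\vr_t)$. By (\ref{gauss}),
$h(r',x')\le Ce^{|x-x'|^2/8\delta}H(x)$ for $r'\in I$. Consequently
\begin{equation}\label{hH}
p_\tau(x-x')\,h(r',x')^2\le Cp_{2\tau}(x-x')H(x)^2,
\qquad r'\in I,\ \tau\le\delta.
\end{equation}
Using (\ref{palm}), H\"older's inequality, Lemma \ref{mom} and
(\ref{hn}), we obtain
$$
\Q(\xi_k^2)\le C\int_Idr\int dx\int_0^\delta d\tau\,
E_{r,x}\big[H(x)^3S_{2\tau}\vr_{r+\tau}(x)\big]
\le C\,\delta\cdot\delta^{-3/2}\cdot\delta^{1/2}=C.
$$
This proves the lemma. \qed

We next compare $(\xi_k)$ with a stationary sequence. Enlarge the space
on which $\Q$ is defined by continuing $\beta$, $\beta'$ and the
immigration to all $\sigma\in(0,\infty)$. The clusters with $\sigma>t$
are not part of $\vr$. After translation by $-y$, the immigrants form a
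Poisson process $(\sigma_i,\omega^i)$ with intensity
$2\,d\sigma\,\mathbb N_{\beta'_\sigma}$. The system
$(\beta,\beta',(\sigma_i,\omega^i))$ has a law that does not depend on
$y$, and we write $\mathbf E$ for its expectation. Set
$$
Z_u=\sum_{i:\,\sigma_i>u}\omega^i_{\sigma_i-u},\qquad u\ge0.
$$

Let $\Theta$ be the transformation of this system which multiplies times
by $e$, distances by $e^{1/2}$ and masses by $e$. It sends $d\sigma$ to
$e^{-1}d\sigma$ and $\mathbb N_x$ to $e\,\mathbb N_{e^{1/2}x}$, so it
preserves the law. It is also mixing. Indeed, attach to each compact
interval of $(0,\infty)$ the increments of $\beta$ and $\beta'$ on that
interval, and the points $(\sigma_i,\omega^i)$ with $\sigma_i$ in it,
each cluster being recentred at its root. These data generate the whole
system, and they are independent for disjoint intervals.

For $0<\eta\le1$ and $u\in I_k$, define
\begin{align*}
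U_u&=S_uZ_0(\beta_u), & V_u&=S_{\eta e^{-k}}Z_u(\beta_u),
& \zeta_k^\eta&=\int_{I_k}U_uV_u\,du,\\
U'_u&=h(t-u,W_{t-u}), & V'_u&=S_{\eta e^{-k}}\vr_{t-u}(W_{t-u}),
& \xi_k^\eta&=\int_{I_k}U'_uV'_u\,du.
\end{align*}
The first line makes sense for all $k\ge0$, and scaling gives
$\zeta_k^\eta=\zeta_0^\eta\circ\Theta^k$. This identity is specific to
$d=3$.

\begin{lemma}\label{station}
As $\eta\to0$, $\zeta_0^\eta$ converges in probability to a variable
$\zeta$ with $\mathbf E\zeta^2<\infty$. For $k\ge k_0$ and $\eta\le1$,
\begin{equation}\label{close}
\Q|\xi_k^\eta-\zeta_k^\eta|\le Ce^{-k/2},\qquad
\Q|\xi_k-\zeta\circ\Theta^k|\le Ce^{-k/2}.
\end{equation}
\end{lemma}

\proof Fix $u\in I_k$ and omit it from the notation. Call a cluster
{\it inner} if it is an immigrant with $\sigma<t$, and {\it outer} if it
is initial or has $\sigma>t$. In the original coordinates, each cluster
has a $U$-contribution, the integral of $p_u(\cdot-W_{t-u})$ against its
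mass at time $t$. It also has a $V$-contribution, the integral of
$p_{\eta e^{-k}}(\cdot-W_{t-u})$ against its mass at time $t-u$.

Let $U^{\rm in},V^{\rm in},U^{\rm out},V^{\rm out}$ be the sums of these
contributions over inner and outer clusters. Let $U^c$ be the part of
$U^{\rm in}$ due to mass outside $B$. Then
\begin{equation}\label{split}
|UV-U'V'|\le U^{\rm out}V^{\rm in}+U^cV^{\rm in}
+(U^{\rm in}+U^{\rm out})V^{\rm out}.
\end{equation}

Condition on $(y,\beta,\beta')$, so that all these variables are Poisson
sums. The conditional means of $U^{\rm out}$ and $V^{\rm out}$ are at
most $1+2\int_t^\infty\|p_{\sigma-u}\|_\infty d\sigma\le C$. Those of
$U^{\rm in}$ and $U^c$ are at most $2J(p_u)$ and $2J(f)$ respectively,
where $f=1_{B^c}\,p_u(\cdot-W_{t-u})$. As in (\ref{hn}),
$$
J(f)\le Cu^{-1/2}\exp\{-\dist(y+\beta_u,B^c)^2/4u\}.
$$
Integrating over $y\in B$ and $\beta_u$ gives $\Q(J(f))\le C$. Averaging
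over $\beta'$ gives
$$
\Q(V^{\rm in}\,|\,y,\beta)
\le2\int_u^\infty\|p_{2\sigma-u}\|_\infty\,d\sigma\le Cu^{-1/2}.
$$
Inner and outer sums are conditionally independent. By (\ref{N2}), the
conditional covariance of $U^c$ and $V^{\rm in}$ is at most $2J(f)$ times
the conditional mean of $V^{\rm in}$. That of $U^{\rm out}$ and
$V^{\rm out}$ is at most $CJ(p_u)$. Thus each term in (\ref{split}) has
$\Q$-integral at most $Cu^{-1/2}$. Integration over $I_k$ proves the
first bound in (\ref{close}).

By (\ref{A}), (\ref{ac}) and the continuity of $h$, we have
$\xi_k^\eta\to\xi_k$ in $\Q$-measure. Hence, for every $k\ge k_0$,
$$
\limsup_{\eta,\eta'\to0}
\mathbf E\big[|\zeta_0^\eta-\zeta_0^{\eta'}|\wedge1\big]
=\limsup_{\eta,\eta'\to0}
\mathbf E\big[|\zeta_k^\eta-\zeta_k^{\eta'}|\wedge1\big]\le Ce^{-k/2}.
$$
So $\zeta_0^\eta$ has a limit $\zeta$ in probability, and Fatou's lemma
gives the second bound in (\ref{close}). In particular $\xi_k$ converges
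in law to $\zeta$ under $\Q/\lambda(B)$. Lemma \ref{second} then implies
$\mathbf E\zeta^2<\infty$. \qed

\begin{lemma}\label{const}
$\mathbf E\zeta=\kappa$.
\end{lemma}

\proof By (\ref{ac}),
$$
\Q(\xi_k^\eta)=E\int_{t-I_k}dr\int\vr_r(dx)\,
S_{\eta e^{-k}}\big(h(r,\cdot)^2\big)(x).
$$
This tends to $\Q(\xi_k)$ as $\eta\to0$, by (\ref{hH}) and dominated
convergence. In view of (\ref{close}), it suffices to prove that
$\mathbf E\zeta_0^\eta\to\kappa$. We show that $\mathbf E[U_uV_u]$
increases to $\kappa/u$ as $\eta\downarrow0$. By scaling we may take
$u=1$.

Expand $\mathbf E[U_1V_1]$ over pairs of clusters, using the equality in
(\ref{N2}) for a single cluster. There are three genealogies. Each is
indexed by two times $\sigma<\sigma'$ and has weight
$4\,d\sigma\,d\sigma'$. Its integrand is the density at the origin of a
centred Gaussian pair in $\R^3\times\R^3$, namely
$(2\pi)^{-3}(\det\Sigma)^{-3/2}$, where $\Sigma$ is the covariance matrix
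in one coordinate. At $\eta=0$ the matrices are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c}
genealogy & range & $\Sigma_{11}$ & $\Sigma_{22}$ & $\Sigma_{12}$\\ \hline
$U$ from cluster $\sigma$, $V$ from cluster $\sigma'$
 & $\sigma'>1$ & $2\sigma+2$ & $2\sigma'$ & $\sigma+1$\\
$V$ from cluster $\sigma$, $U$ from cluster $\sigma'$
 & $\sigma>1$ & $2\sigma'+2$ & $2\sigma$ & $\sigma+1$\\
both from cluster $\sigma'$, splitting at $\sigma$
 & $\sigma>1$ & $2\sigma'+2$ & $2\sigma'$ & $2\sigma'-\sigma+1$
\end{tabular}
\end{center}
The smoothing only adds to $\Sigma_{22}$, so the convergence is monotone.
The first determinant is $(\sigma+1)(4\sigma'-\sigma-1)$, and the other
two equal $4\sigma\sigma'-(\sigma-1)^2$. After integration in $\sigma'$,
the limit is $4(2\pi)^{-3}(c_1+2c_2)$, where
\begin{align*}
c_1&=\frac12\int_0^1\frac{d\sigma}{(\sigma+1)^{3/2}(3-\sigma)^{1/2}}
+\frac12\int_1^\infty\frac{d\sigma}{(\sigma+1)^{3/2}(3\sigma-1)^{1/2}}\\
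&=\frac14\Big[-\sqrt{\tfrac{3-\sigma}{\sigma+1}}\,\Big]_0^1
+\frac14\Big[\sqrt{\tfrac{3\sigma-1}{\sigma+1}}\,\Big]_1^\infty
=\frac{\sqrt3-1}2,\\
c_2&=\frac12\int_1^\infty\frac{d\sigma}{\sigma\sqrt{3\sigma^2+2\sigma-1}}
=\frac12\int_0^1\frac{dx}{\sqrt{4-(1-x)^2}}=\frac\pi{12}.
\end{align*}
This gives $4(2\pi)^{-3}(c_1+2c_2)=\kappa$. \qed

We can now finish the proof of Proposition \ref{lln}. By Birkhoff's
theorem, the averages $n^{-1}\sum_{k<n}\zeta\circ\Theta^k$ converge
a.s.\ to $\kappa$. Their supremum is integrable by the dominated ergodic
theorem, because $\zeta\in L^2$. By Lemmas \ref{second} and
\ref{station},
$$
\Gamma(t-e^{-k_0})+\sum_{k\ge k_0}|\xi_k-\zeta\circ\Theta^k|
$$
is $\Q$-integrable. As $\Gamma$ is nondecreasing, it follows that
$\Gamma(t-\eps)/\Lambda\to\kappa$ $\Q$-a.e., and that
$$
\Gamma^*=\sup_{\eps\le e^{-k_0-1}}\Gamma(t-\eps)/\Lambda
$$
is $\Q$-integrable. Since $\Q=E\,\Pi^h$, both statements hold under
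$\Pi^h$ for a.e.\ $\vr$. The first implies $R^*_\eps/\Lambda\to0$
$\Pi^h$-a.e. Since $R^*_\eps/\Lambda\le\Gamma^*+C$, dominated convergence
completes the proof. \qed

\section{Proof of Theorem \ref{main}}

Besides Theorem \ref{yaglom}, we need an energy estimate and a covering
estimate. In this section constants may depend on the bounded region
under consideration, and on the exponents $\alpha$ and $\delta$.

\begin{proposition}\label{energy}
Let $D=(0,T]\times B$ and $0<\alpha<2$. Then
$$
\mathbb E\int_D\int_D\big(|s-s'|^{-\alpha/2}+|y-y'|^{-\alpha}\big)
L(ds,dy)L(ds',dy')<\infty.
$$
\end{proposition}

For the covering, fix $\delta\in(0,1)$ and an integer $N\ge1$. For
$r=2^{-n}$ with $n\ge N$, partition $D_N=[4^{-N},N)\times[-N,N)^3$ into
$O(r^{-5})$ boxes
$$
\Delta=[s_0,s_0+r^2)\times Q,
$$
where $Q$ is a dyadic cube of side $r$. Let $Q^+$ be the
$r^{1-\delta}$-neighbourhood of $Q$, and put
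$$
g=G1_\Delta(s_0,\cdot),\qquad
\tilde g=g\,1_{Q^+}1_{\{g\le r^{1-\delta}\}},\qquad
Y_\Delta=\<X_{s_0},\tilde g\>,\qquad m=r^{2+7\delta}.
$$
Call $\Delta$ {\it hot} if $Y_\Delta>m$.

\begin{proposition}\label{cover}
As $r\to0$, $\ \mathbb E\sum_{\Delta\ {\rm not\ hot}}L(\Delta)\to0$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
A measure of finite $\alpha$-energy gives no mass to sets of Hausdorff
dimension less than $\alpha$. So Proposition \ref{energy} gives the lower
bounds on dimension in (i) and (ii).

We turn to the singularity in (i). Let $\phi$ be continuous with
$0\le\phi\le1_B$, and set
$$
K_\tau(t)=\frac1\tau\int_{(t,t+\tau]\times\R^3}\phi(y)L(ds,dy).
$$
Fix $t>0$. By (\ref{L1}),
$$
E^\vr[K_\tau(t)\,|\,\F_{t-\eps}]
=\Big\<X_{t-\eps},\frac1\tau\int_t^{t+\tau}S_{s-t+\eps}(\phi\vr_s)\,ds\Big\>.
$$
As $\tau\to0$, the continuity of $\vr$ shows that the function on the
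right converges in $L^1(\lambda)$ to
$S_\eps(\phi\vr_t)\le h(t-\eps,\cdot)$. Since $E^\vr X_{t-\eps}=\lambda$,
the conditional Jensen inequality gives
$$
\limsup_{\tau\to0}E^\vr[K_\tau(t)\wedge1]\le E^\vr[M_\eps\wedge1].
$$
By Theorem \ref{yaglom}, the right side tends to $0$ with $\eps$. Thus
$K_\tau(t)\to0$ in $\mathbb P$-probability for every $t>0$.

On the other hand, a.s.\ for almost every $t$, $K_\tau(t)$ converges to
the density of the absolutely continuous part of the time marginal of
$\phi L$. By Fubini's theorem this density vanishes. Taking countably many
$\phi$ and $B$ proves (i).

Next, $\mathbb EY_\Delta\le E\<\lambda,g\>=r^5$, so the expected number
of hot boxes is at most $C/m$. Choose $r_j\downarrow0$ along which the
expectations in Proposition \ref{cover} are summable. By the
Borel--Cantelli lemma the following hold almost surely. For all large $j$
there are at most $r_j^{-2-8\delta}$ hot boxes of scale $r_j$. Moreover,
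$L$-a.e.\ point of $D_N$ lies in a hot box of scale $r_j$ for all large
$j$. The set of such points has parabolic dimension at most $2+8\delta$.
Take the intersection of these sets along a sequence $\delta\to0$, and
then the union over $N$. This proves (ii), because projection onto space
is Lipschitz.

Finally, let $(s,y)$ lie in a hot box. As
$\tilde g\le r^{1-\delta}1_{Q^+}$, we have
$$
X_{s_0}\big(B(y,3r^{1-\delta})\big)\ge X_{s_0}(Q^+)\ge r^{1+8\delta},
\qquad 0\le s-s_0\le r^2 .
$$
This gives (iii) for $\alpha>(1+8\delta)/(1-\delta)$, and $\delta$ can be
taken arbitrarily small. \qed

\noindent{\bf Proof of Proposition \ref{energy}.}
Let $k$ be either of the two kernels. By (\ref{L2}), the expected energy
equals
$$
E\int_D\int_Dk\cdot\Big[1+2\int_0^{s\wedge s'}dr\int\vr_r(dz)\,
p_{s-r}(z-y)\,p_{s'-r}(z-y')\Big]\bar\vr(ds,dy)\bar\vr(ds',dy').
$$
By symmetry we may restrict to $\tau=s'-s\ge0$. Put $u=s-r$. Applying
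(\ref{gauss}) with $a=u+\tau$ and $b=2a$ gives
$$
p_u(z-y)\,p_{u+\tau}(z-y')\le Cp_{2u}(z-y)\,p_{3(u+\tau)}(y'-y).
$$
Now use (\ref{palm}) at $(s,y)$, the Cauchy--Schwarz inequality and Lemma
\ref{mom}. Regarding $k$ as a function of $y'$, the expected energy is at
most
\begin{equation}\label{en}
C\int_Dds\,dy\int_0^Td\tau\Big[\,|k1_B|_*
+\int_0^Tu^{-1/2}\,\big|k\,p_{3(u+\tau)}(\cdot-y)\big|_*\,du\Big].
\end{equation}

For $k=\tau^{-\alpha/2}$, the bracket is at most
$C\tau^{-\alpha/2}(1+|\log\tau|)$, which is integrable.

For $k=|y'-y|^{-\alpha}$ we have $\|S_ak\|_\infty=Ca^{-\alpha/2}$, which
is integrable at $a=0$. Hence $|k1_B|_*\le C$ and
$|k\,p_1(\cdot-y)|_*\le C$. By scaling,
$|k\,p_a(\cdot-y)|_*\le Ca^{-(1+\alpha)/2}$ for bounded $a$. Since
$u^{-1/2}(u+\tau)^{-(1+\alpha)/2}$ is integrable on $(0,T)^2$ when
$\alpha<2$, (\ref{en}) is again finite. \qed

\noindent{\bf Proof of Proposition \ref{cover}.}
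We use two lemmas. The first bounds a solution of (\ref{v}) by a linear
Feynman--Kac expression.

\begin{lemma}\label{control}
Let $v$ solve (\ref{v}) with terminal time $T$. Let $a\ge0$ be a bounded
Borel function on $[0,T]\times\R^3$, and write
$\int a\,dA=\int_0^Ta(s,W_s)A(ds)$. Then
$$
\<\lambda,v(0,\cdot)\>\le
\Pi_\lambda\big[e^{-2\int a\,dA}\varphi(W_T)\big]+\<\bar\vr,a^2\>.
$$
\end{lemma}

\proof Put $e_s=\exp\{-2\int_0^sa(r,W_r)A(dr)\}$. The product rule and
(\ref{mart}) show that
$$
e_sv(s,W_s)+\int_0^se_r\,(2av-v^2)(r,W_r)A(dr)
$$
is a local martingale. It is a martingale, being dominated by the
integrable variable $2\|\varphi\|_\infty+\int_0^Tv^2dA$. Take
expectations, use $2av-v^2\le a^2$ and (\ref{A}), and integrate over the
starting point. \qed

\begin{lemma}\label{kill}
For every $t>0$ and a.e.\ $y$, $\Q_{t,y}$-almost surely,
$$
r^{-1-\delta}A[t-r^{2-\delta},t-r^2]\longrightarrow\infty
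\qquad\mbox{as }r\to0.
$$
\end{lemma}

\proof It suffices to consider $y$ in a fixed ball $B$, with the notation
of Section 2. For $u\in I_k$, (\ref{gauss}) gives
$$
h(t-u,W_{t-u})\le Ce^{|\beta_u|^2/2u}\,S_{2e^{-k}}\vr_t(y).
$$
By the law of the iterated logarithm, the exponential is at most
$\log^2(1/u)$ for small $u$. By Lemma \ref{mom} and the Borel--Cantelli
lemma, the last factor is at most $ke^{k/2}$ for large $k$. So
$h(t-u,W_{t-u})\le u^{-(1+\delta)/2}$ for all small $u$. For small $r$ it
follows that
$$
r^{-1-\delta}A[t-r^{2-\delta},t-r^2]
\ge\Gamma(t-r^2)-\Gamma(t-r^{2-\delta}).
$$
By Proposition \ref{lln}, the right side is asymptotic to
$\kappa\delta\log(1/r)$, $\Q$-a.e. \qed

We return to Proposition \ref{cover}. Given $\vr$, the variable
$Y_\Delta$ is $\F_{s_0}$-measurable. So (\ref{L1}) gives
\begin{equation}\label{cold}
\mathbb E[L(\Delta);Y_\Delta\le m]
\le E\<\lambda,g-\tilde g\>+\mathbb E[Y_\Delta;Y_\Delta\le m].
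\end{equation}
Since $E\vr_s=\lambda$, the Gaussian tail bound shows that
$E\int_{(Q^+)^c}g\,d\lambda\le Cr^5\exp\{-r^{-2\delta}/4\}$. By
(\ref{palm}) and Lemma \ref{mom},
$$
E\<\lambda,g^2\>=E\int_\Delta\int_\Delta p_{s+s'-2s_0}(y-y')\,
\bar\vr(ds,dy)\bar\vr(ds',dy')
\le Cr^3\int_0^{r^2}\!\!\int_0^{r^2}\frac{du\,du'}{\sqrt{u+u'}}\le Cr^6 .
$$
Hence $E\<\lambda,g1_{\{g>r^{1-\delta}\}}\>\le Cr^{5+\delta}$, and the
first term on the right of (\ref{cold}) is $O(r^{5+\delta})$.

For the second term, note that $x1_{\{x\le m\}}\le2m(1-e^{-x/m})$. Apply
(\ref{lap}) and Lemma \ref{control} with $T=s_0$, $\varphi=\tilde g/m$
and
$$
a=a_\Delta=r^{-1-\delta}\,1_{[s_0-r^{2-\delta},\,s_0]\times Q^+},
$$
where $r$ is so small that $r^{2-\delta}<4^{-N}$. This yields
$$
E^\vr[Y_\Delta;Y_\Delta\le m]
\le2\,\Pi_\lambda\big[e^{-2\int a_\Delta dA}g(W_{s_0})\big]
+2m\<\bar\vr,a_\Delta^2\>.
$$
The last term has expectation at most
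$Cm\,r^{-2-2\delta}r^{2-\delta}r^{3-3\delta}=Cr^{5+\delta}$. Recall that
$g(x)=\int_\Delta p_{s-s_0}(x-y)\bar\vr(ds,dy)$. By (\ref{ac}) and
(\ref{palm}), the other term has expectation
$2\int_\Delta ds\,dy\,\Q_{s,y}(e^{-2\int a_\Delta dA})$. Summing over the
boxes, we obtain
\begin{equation}\label{last}
\mathbb E\sum_{\Delta\ {\rm not\ hot}}L(\Delta)\le Cr^\delta
+2\int_{D_N}ds\,dy\;
\Q_{s,y}\Big(\exp\Big\{-2\int a_{\Delta(s,y)}\,dA\Big\}\Big),
\end{equation}
where $\Delta(s,y)$ is the box containing $(s,y)$.

For this box, $[s-r^{2-\delta},s-r^2]\subset[s_0-r^{2-\delta},s_0]$.
Under $\Q_{s,y}$, the law of the iterated logarithm shows that, for all
small $r$, the path $W$ stays in $Q^+$ during $[s-r^{2-\delta},s]$.
Therefore, for a.e.\ $(s,y)$, Lemma \ref{kill} gives
$$
\int a_{\Delta(s,y)}\,dA\ge r^{-1-\delta}A[s-r^{2-\delta},s-r^2]
\longrightarrow\infty\qquad\Q_{s,y}\mbox{-a.s.}
$$
By bounded convergence, the right side of (\ref{last}) tends to $0$. \qed

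\end{document}
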